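\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}_2}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{Uniform One-Bit Recovery via ReLU Generative Networks:\\ A Short Proof by Bracketing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of signals in the range of an $n$-layer ReLU network $G:\R^k\to\R^d$ from noisy, dithered one-bit measurements. Qiu, Wei and Yang proved that $m=\widetilde{\mathcal O}(kn\log d/\eps^2)$ sub-exponential measurements allow an empirical risk minimizer to recover all bounded signals \emph{uniformly} up to error $\eps$. We give a short, self-contained proof of their theorem. Because the sign function is monotone, the contribution of one measurement in a fixed direction is dominated, over a whole ball of signals, by a single random variable. Because of the dither, this domination barely changes the mean. The theorem then follows from one scalar Chernoff bound and one union bound. The proof needs no hyperplane tessellation, symmetrization, VC theory or entropy integral. It gives numerical constants and removes a factor $\log^2(\lambda m)$ from the sample complexity, where $\lambda$ is the dithering level. It also applies to Lipschitz generative models.
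\end{abstract}

\section{Introduction}

In one-bit compressed sensing, a vector $\theta_0\in\R^d$ is to be estimated from the signs of $m$ linear measurements. In the dithered version of the problem, the data are $y_i=\sign(\dotp{a_i}{\theta_0}+\xi_i+\tau_i)$, where $\xi_i$ is noise and $\tau_i$ is a random threshold added on purpose. A guarantee is \emph{uniform} if one draw of the measurements serves all signals in a given class. The obstacle to uniformity is the jump of the sign function: an estimate that holds on a net of signals does not pass to nearby signals by continuity. This paper shows that, in the setting of \citet{qiu2020}, monotonicity can take the place of continuity.

\subsection{Uniform Recovery from Dithered Measurements}

Earlier work deals with the jump in two main ways. The first is to show that few measurements change between nearby signals, and then to bound the total effect of those that do. For the sign function, this leads to the random hyperplane tessellation problem \citep{plan2014,dirksen2021}. Related covering arguments were developed by \citet{xu2020} and \citet{chen2024} for the dithered multi-bit quantizer, and recently by \citet{abdalla2026} for Gaussian measurements and piecewise Lipschitz link functions.

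The second way is to approximate the quantizer by a Lipschitz function. One then controls both the smoothed process and the approximation error by concentration inequalities for product processes. This is the approach of \citet{genzel2023}, who work with sub-Gaussian measurements.

\subsection{Generative Models and One-Bit Measurements}

\citet{bora2017} proposed the range of a generative network as a signal model for compressed sensing. \citet{qiu2020} combined ReLU networks with dithered one-bit measurements. Their main theorem (Theorem~3.2 there) gives uniform recovery from $\widetilde{\mathcal O}(kn\log d/\eps^2)$ measurements that are only assumed to be sub-exponential. Their proof is of the first kind. It symmetrizes the empirical process and bounds it on a net of signals. It then proves a tessellation estimate from a VC dimension bound, Haussler's inequality, Dudley's entropy integral and the bounded difference inequality. Finally, it takes a union bound over all small sets of indices at which the signs might change.

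For Gaussian measurements, \citet{liu2020} studied Lipschitz generative models without dithering through binary embeddings. \citet{chen2023} obtained a rate comparable to that of \citet{qiu2020} for the generalized Lasso with dithering, by a proof of the second kind. They also assume Gaussian measurements, and they note that the earlier theorem is more general in this respect. Sub-exponential and heavier-tailed measurements are studied further in the thesis of \citet{everink2021}, whose proofs we have not compared with ours.

\subsection{Summary of the Main Results}

\begin{itemize}[leftmargin=*]
\item We reprove the main theorem of \citet{qiu2020} for the same estimator, measurements and dithering levels (Theorem~\ref{thm:main}). The required number of samples is smaller by a factor $\log^2(\lambda m)$, and all constants are numerical.
\item The same argument gives the concentration inequality behind their landscape analysis, and it extends to Lipschitz generative models (Theorem~\ref{thm:lip}).
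\end{itemize}

The proof rests on one inequality. If $\|\theta-p\|_2\le\delta$ and $Z=\dotp{a}{v}$, then
\begin{equation}\label{eq:bracket}
Z\sign\big(\dotp{a}{\theta}+\xi+\tau\big)\ \le\ Z\sign\big(\dotp{a}{p}+\xi+\delta\|a\|_2\sign(Z)+\tau\big).
\end{equation}
The right side does not depend on $\theta$. Its absolute value is at most $|Z|$, and the dither makes its mean Lipschitz in $\delta$. A ball of signals can therefore be handled by the computation that one would make for a single signal. We never need to know how many signs change, or which ones.

Bounding a family of functions by a single one with nearly the same mean is the classical method of \emph{bracketing}. It goes back to \citet{blum1955} and \citet{dehardt1971}; see \citet{andrews1994} for its use with discontinuous functions of a parameter. Shifted thresholds also appear in the soft Hamming distance of \citet{plan2014}. The other ingredients are known as well: the formula for the mean of a dithered sign \citep{thrampoulidis2020,dirksen2021}, the reduction of a projection estimator to a bound on inner products \citep{plan2017,xu2020}, and the count of the linear pieces of a ReLU network \citep{bora2017}. These three are also used by \citet{qiu2020}. Our contribution is to observe that the bracket \eqref{eq:bracket} replaces their entire analysis of sign changes.

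\medskip
\noindent\textbf{Notation.} We write $\B^d(r)$ for the closed Euclidean ball of radius $r$ about the origin, $\Sph$ for the unit sphere, and $t_+=\max\{t,0\}$. The value $\sign(0)$ may be any fixed number in $[-1,1]$. For a random variable $X$ and a random vector $a$, we set $\|X\|_{\psi_1}=\sup_{q\ge1}q^{-1}(\E|X|^q)^{1/q}$ and $\|a\|_{\psi_1}=\sup_{v\in\Sph}\|\dotp{a}{v}\|_{\psi_1}$. They are sub-exponential if these norms are finite. The symbol $\widetilde{\mathcal O}$ hides logarithmic factors.

An $\eta$-net of a set $S$ is a subset of $S$ that comes within distance $\eta$ of every point of $S$. Every subset of a $j$-dimensional ball of radius $r$ has an $\eta$-net with at most $(1+2r/\eta)^j$ points, as one sees by taking a maximal $\eta$-separated subset and comparing volumes.

\section{Model}

Let $\sigma(t)=t_+$ act entrywise, and fix a network
\begin{equation}\label{eq:relu}
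G(x)=\sigma\big(W_n\,\sigma(W_{n-1}\cdots\sigma(W_1x))\big),\qquad W_i\in\R^{d_i\times d_{i-1}},
\end{equation}
with $d_0=k$, $d_n=d$ and $d_i\le d$ for $1\le i\le n$. The weights are arbitrary. The signal is $G(x_0)$, where $x_0\in\R^k$ is unknown and $\|G(x_0)\|_2\le R$ for a given $R\ge1$.

Let $a\in\R^d$ be the measurement vector and $\xi\in\R$ the noise. The dither $\tau\sim\mathrm{Unif}[-\lambda,\lambda]$ is independent of $(a,\xi)$. Given i.i.d.\ copies $(a_i,\xi_i,\tau_i)_{i=1}^m$ of $(a,\xi,\tau)$, we observe $a_i$ and
\[
y_i=\sign\big(\dotp{a_i}{G(x_0)}+\xi_i+\tau_i\big).
\]
The estimator is $G(\hat x_m)$, where
\begin{equation}\label{eq:erm}
\hat x_m\in\arg\min_{x\in\R^k}\Big\{L(x):=\|G(x)\|_2^2-\frac{2\lambda}{m}\sum_{i=1}^m y_i\dotp{a_i}{G(x)}\Big\}.
\end{equation}

\section{Main Results}

Section \S\ref{sec:stat} states the recovery guarantee for ReLU networks. Section \S\ref{sec:lip} gives an extension that is not needed for its proof.

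\subsection{Statistical Guarantee}\label{sec:stat}

\begin{assumption}\label{as:main}
Both $a$ and $\xi$ are sub-exponential, and $\E a=0$, $\E[aa^\top]=\mathbf I_d$, $\E[\xi a]=0$.
\end{assumption}

The last condition holds whenever $\xi$ is independent of $a$. It is implicit in \citet{qiu2020}, who use it to compute the bias in their Supplement \S A.1. It cannot simply be dropped, since the signal $\theta$ without noise and the signal $0$ with noise $\xi=\dotp{a}{\theta}$ produce the same data.

Throughout, we fix an accuracy $\eps\in(0,1)$ and any dithering level
\begin{equation}\label{eq:lambda}
\lambda\ge 4C\log(64C/\eps),\qquad\text{where } C=C_{a,\xi,R}:=\max\big\{6(R\|a\|_{\psi_1}+\|\xi\|_{\psi_1}),\,1\big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:main} and \eqref{eq:lambda} hold, let $u\ge0$, and suppose that
\begin{equation}\label{eq:m}
m\ge 2^{15}\lambda^2\big[kn\log(ed)+k\log(R/\eps)+u\big]/\eps^2 .
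\end{equation}
Then the following holds with probability at least $1-e^{-u}$: for every $x_0$ with $\|G(x_0)\|_2\le R$, every solution $\hat x_m$ of \eqref{eq:erm} satisfies
\[
\|G(\hat x_m)-G(x_0)\|_2\le\eps .
\]
\end{theorem}

\begin{remark}[Sample Complexity]
Theorem~3.2 of \citet{qiu2020} asserts the same conclusion with probability $1-c_3e^{-u}$. It has an absolute constant $c_1$ in place of $6$ in \eqref{eq:lambda}, and it assumes
\begin{equation}\label{eq:m-old}
m\ge c_2\lambda^2\log^2(\lambda m)\big[kn\log(ed)+k\log(2R)+k\log m+u\big]/\eps^2 .
\end{equation}
Take $c_2=2^{15}$. Since $\lambda\ge4\log 64>e$, we have $\log^2(\lambda m)\ge1$. Thus \eqref{eq:m-old} forces $m\ge1/\eps$, so that $\log(R/\eps)\le\log(2R)+\log m$, and \eqref{eq:m} follows. Theorem~\ref{thm:main} therefore contains their theorem, with $c_1=6$, $c_2=2^{15}$ and $c_3=1$.
\end{remark}

\subsection{Extension to Lipschitz Generative Models}\label{sec:lip}

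\citet{qiu2020} ask whether activations that are not piecewise linear can be allowed. \citet{chen2023} treat such models under Gaussian measurements. The probabilistic part of our proof does not involve $G$, so it also covers the sub-exponential case.

\begin{theorem}\label{thm:lip}
Let $G:\B^k(r)\to\R^d$ be any $\ell$-Lipschitz map, where $\ell,r>0$, and restrict $x_0$ and the minimization in \eqref{eq:erm} to $\B^k(r)$. Put $Q=1+32\ell r\sqrt d/\eps$. Then Theorem~\ref{thm:main} holds with \eqref{eq:m} replaced by
\[
m\ge 2^{11}\lambda^2\big[3k\log Q+\log(3d)+u\big]/\eps^2 .
\]
\end{theorem}

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:main}}

For $\theta\in\R^d$, define
\[
b(\theta):=\frac{\lambda}{m}\sum_{i=1}^m\sign\big(\dotp{a_i}{\theta}+\xi_i+\tau_i\big)\,a_i .
\]
With $\theta=G(x_0)$ and $\Delta=G(x)-G(x_0)$, the excess risk is
\begin{equation}\label{eq:excess}
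L(x)-L(x_0)=\|\Delta\|_2^2-2\dotp{b(\theta)-\theta}{\Delta}.
\end{equation}
We must therefore show that $b(\theta)-\theta$ is small in every direction that $\Delta$ can take. We use two routine facts, both proved in Supplement \S\ref{sec:supp}. The first is where the choice of $\lambda$ enters.

\begin{lemma}\label{lem:moments}
For $p\in\B^d(R)$ and $v\in\Sph$, the variables $V=\dotp{a}{p}+\xi$ and $Z=\dotp{a}{v}$ satisfy
\[
\E(|V|-\lambda)_+^2\le(\eps/16)^2\qquad\text{and}\qquad \E\big[Z^2e^{|Z|/\lambda}\big]\le e .
\]
\end{lemma}

The second is all that we need to know about the network.

\begin{lemma}\label{lem:pieces}
The range of the network \eqref{eq:relu} is covered by a family $\mathcal E$ of at most $(3d)^{kn}$ linear subspaces of $\R^d$, each of dimension at most $k$.
\end{lemma}

The next lemma is the main step. It treats a ball of signals at the cost of a single scalar deviation bound.

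\begin{lemma}\label{lem:local}
Let $\delta=\eps/(16\sqrt d)$, and fix $p\in\B^d(R)$ and $v\in\Sph$. With probability at least $1-\exp(-2^{-11}m\eps^2/\lambda^2)$,
\[
\dotp{b(\theta)-\theta}{v}\le\eps/4\qquad\text{for all $\theta\in\R^d$ with }\|\theta-p\|_2\le\delta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $V$ and $Z$ be as in Lemma~\ref{lem:moments}, and put
\[
U:=Z\sign\big(V+\delta\|a\|_2\sign(Z)+\tau\big).
\]
Let $U_i$ be the same function of $(a_i,\xi_i,\tau_i)$, so that $U_1,\dots,U_m$ are i.i.d.

\smallskip
\noindent\textbf{Domination:} If $\|\theta-p\|_2\le\delta$, then $V-\delta\|a\|_2\le\dotp{a}{\theta}+\xi\le V+\delta\|a\|_2$. The sign function is nondecreasing, so the upper bound gives \eqref{eq:bracket} when $Z>0$, and the lower bound gives it when $Z<0$. When $Z=0$, both sides vanish. Summing over the sample, we get for all such $\theta$ at once
\begin{equation}\label{eq:dom}
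\dotp{b(\theta)}{v}\le\frac\lambda m\sum_{i=1}^mU_i .
\end{equation}

\noindent\textbf{Mean:} For fixed $t\in\R$, integration over $\tau$ gives
\[
\lambda\,\E\sign(t+\tau)=T(t):=\max\{-\lambda,\min\{t,\lambda\}\}.
\]
The function $T$ is $1$-Lipschitz and $|T(t)-t|=(|t|-\lambda)_+$. Since $\tau$ is independent of $(a,\xi)$,
\begin{align}
\lambda\,\E U&=\E\big[Z\,T\big(V+\delta\|a\|_2\sign(Z)\big)\big]\notag\\
&\le\E[ZV]+\delta\,\E\big[|Z|\,\|a\|_2\big]+\E\big[|Z|\,(|V|-\lambda)_+\big]\notag\\
&\le\dotp{p}{v}+\delta\sqrt d+\eps/16\ =\ \dotp{p}{v}+\eps/8. \label{eq:mean}
\end{align}
The last line uses the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}, together with the identities $\E[ZV]=\dotp pv$, $\E Z^2=1$ and $\E\|a\|_2^2=d$ from Assumption~\ref{as:main}.

\smallskip
\noindent\textbf{Deviation:} We have $|U|\le|Z|$, and $e^t\le1+t+\frac12t^2e^{|t|}$ for all real $t$. For $0\le s\le1/\lambda$, Lemma~\ref{lem:moments} then gives
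\[
\E e^{sU}\le1+s\,\E U+\tfrac{e}{2}s^2\le\exp(s\,\E U+2s^2).
\]
Markov's inequality with $s=\eps/(64\lambda)$ yields
\[
\Pr\Big(\frac\lambda m\sum_{i=1}^mU_i>\lambda\,\E U+\frac{\eps}{16}\Big)
\le\exp\Big(-\frac{ms\eps}{16\lambda}+2ms^2\Big)=\exp\Big(-\frac{m\eps^2}{2^{11}\lambda^2}\Big).
\]
Outside this event, \eqref{eq:dom} and \eqref{eq:mean} show that $\dotp{b(\theta)-p}{v}\le3\eps/16$ whenever $\|\theta-p\|_2\le\delta$. Adding $\dotp{p-\theta}{v}\le\delta\le\eps/16$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each ordered pair $E,E'\in\mathcal E$, take a $\delta$-net of $E\cap\B^d(R)$ with at most $(1+2R/\delta)^k\le(33R\sqrt d/\eps)^k$ points, and a $\frac12$-net of $(E+E')\cap\Sph$ with at most $5^{2k}$ points. Apply Lemma~\ref{lem:local} to every $p$ in the first net and every $v$ in the second. The total number $M$ of applications satisfies
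\[
\log M\le 2kn\log(3d)+k\log\big(825R\sqrt d/\eps\big)\le 9kn\log(ed)+k\log(R/\eps).
\]
By \eqref{eq:m}, we have $2^{-11}m\eps^2/\lambda^2\ge\log M+u$. Hence all $M$ conclusions hold together with probability at least $1-e^{-u}$. We work on this event.

Let $E,E'\in\mathcal E$ and $\theta\in E\cap\B^d(R)$, and let $w$ be the orthogonal projection of $b(\theta)-\theta$ onto $E+E'$. If $w\neq0$, choose $v$ in the second net within distance $\frac12$ of $w/\|w\|_2$. Since $\theta$ is within distance $\delta$ of the first net,
\[
\tfrac12\|w\|_2\le\dotp wv=\dotp{b(\theta)-\theta}{v}\le\eps/4 .
\]
Thus $\|w\|_2\le\eps/2$, which means that
\begin{equation}\label{eq:uniform}
|\dotp{b(\theta)-\theta}{h}|\le\tfrac{\eps}{2}\|h\|_2\qquad\text{for all }h\in E+E'.
\end{equation}
Given $x_0$ and $\hat x_m$, choose $E$ containing $\theta=G(x_0)$ and $E'$ containing $G(\hat x_m)$. Then $\Delta=G(\hat x_m)-G(x_0)$ lies in $E+E'$. By \eqref{eq:excess} and \eqref{eq:uniform},
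\[
0\ge L(\hat x_m)-L(x_0)\ge\|\Delta\|_2^2-\eps\|\Delta\|_2 ,
\]
so $\|\Delta\|_2\le\eps$.
\end{proof}

\begin{remark}[Connection with the Landscape Analysis]
The subspaces constructed in the proof of Lemma~\ref{lem:pieces} are the ranges of the linear maps $H_x$ obtained by freezing the activations of $G$ at an input $x$. So \eqref{eq:uniform} applies to $h=H_xz$ for all $x,z\in\R^k$. This is the concentration inequality from which \citet[\S4.3]{qiu2020} derive their two theorems on the landscape of $L$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:lip}}

Only the nets change.

\begin{proof}[Proof of Theorem \ref{thm:lip}]
The set $\{x\in\B^k(r):\|G(x)\|_2\le R\}$ has a $(\delta/\ell)$-net with at most $Q^k$ points. Its image $\mathcal N$ under $G$ is a $\delta$-net of the set of signals.

Let $P\subseteq\B^{2k}(\sqrt2r)$ consist of the pairs $x,x'\in\B^k(r)$ with $\|G(x)-G(x')\|_2>\eps$. On $P$, let $\phi(x,x')$ be the unit vector in the direction of $G(x)-G(x')$. For nonzero vectors $g,g'$, the distance between $g/\|g\|_2$ and $g'/\|g'\|_2$ is at most $2\|g-g'\|_2/\|g\|_2$. Hence $\phi$ is $(2\sqrt2\ell/\eps)$-Lipschitz, and $\phi(P)$ has a $d^{-1/2}$-net with at most $(1+8\ell r\sqrt d/\eps)^{2k}\le Q^{2k}$ points. Let $\mathcal V$ consist of this net and the $2d$ signed coordinate vectors.

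There are at most $3dQ^{3k}$ pairs $(p,v)\in\mathcal N\times\mathcal V$. With probability at least $1-e^{-u}$, the conclusion of Lemma~\ref{lem:local} holds for all of them. On this event, let $\theta=G(x_0)$ be any signal. The coordinate vectors give $\|b(\theta)-\theta\|_2\le\sqrt d\,\eps/4$, and the net then gives $\dotp{b(\theta)-\theta}{v}\le\eps/4+\eps/4$ for all $v\in\phi(P)$. By \eqref{eq:excess}, every $x$ with $\|\Delta\|_2>\eps$ satisfies $L(x)-L(x_0)\ge\|\Delta\|_2^2-\eps\|\Delta\|_2>0$, so it is not a minimizer.
\end{proof}

\section{Conclusion}

We have derived uniform one-bit recovery under a ReLU generative prior from a Chernoff bound for i.i.d.\ scalars and a union bound. Monotonicity of the quantizer lets one random variable stand in for a ball of signals, and the dither controls the resulting change in the mean. The balls have the small radius $\eps/(16\sqrt d)$, but the factor $\sqrt d$ adds only $\mathcal O(k\log d)$ to the logarithm of the size of the net. Counting the linear pieces of the network already costs that much.

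\begin{thebibliography}{99}

\bibitem[Abdalla et~al.(2026)]{abdalla2026}
Abdalla, P., Balan, R. and Chen, J. (2026).
Uniform recovery of structured signals from nonlinear observations: Improved error rates.
\textit{arXiv:2604.20075}.

\bibitem[Andrews(1994)]{andrews1994}
Andrews, D.~W.~K. (1994).
Empirical process methods in econometrics.
In \textit{Handbook of Econometrics}, vol.~4. Elsevier, 2247--2294.

\bibitem[Blum(1955)]{blum1955}
Blum, J.~R. (1955).
On the convergence of empiric distribution functions.
\textit{Annals of Mathematical Statistics}, \textbf{26} 527--529.

\bibitem[Bora et~al.(2017)]{bora2017}
Bora, A., Jalal, A., Price, E. and Dimakis, A.~G. (2017).
Compressed sensing using generative models.
In \textit{International Conference on Machine Learning}, 537--546.

\bibitem[Chen et~al.(2024)]{chen2024}
Chen, J., Liu, Z., Ding, M. and Ng, M.~K. (2024).
Uniform recovery guarantees for quantized corrupted sensing using structured or generative priors.
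\textit{arXiv:2401.08402}.

\bibitem[Chen et~al.(2023)]{chen2023}
Chen, J., Scarlett, J., Ng, M.~K. and Liu, Z. (2023).
A unified framework for uniform signal recovery in nonlinear generative compressed sensing.
In \textit{Advances in Neural Information Processing Systems}. arXiv:2310.03758.

\bibitem[DeHardt(1971)]{dehardt1971}
DeHardt, J. (1971).
Generalizations of the Glivenko--Cantelli theorem.
\textit{Annals of Mathematical Statistics}, \textbf{42} 2050--2055.

\bibitem[Dirksen and Mendelson(2021)]{dirksen2021}
Dirksen, S. and Mendelson, S. (2021).
Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing.
\textit{Journal of the European Mathematical Society}, \textbf{23} 2913--2947.

\bibitem[Everink(2021)]{everink2021}
Everink, J.~M. (2021).
\textit{One-bit Compressed Sensing with Generative Models}.
Master's thesis, Utrecht University.

\bibitem[Genzel and Stollenwerk(2023)]{genzel2023}
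Genzel, M. and Stollenwerk, A. (2023).
A unified approach to uniform signal recovery from nonlinear observations.
\textit{Foundations of Computational Mathematics}, \textbf{23} 899--972.

\bibitem[Liu et~al.(2020)]{liu2020}
Liu, Z., Gomes, S., Tiwari, A. and Scarlett, J. (2020).
Sample complexity bounds for 1-bit compressive sensing and binary stable embeddings with generative priors.
In \textit{International Conference on Machine Learning}. arXiv:2002.01697.

\bibitem[Plan and Vershynin(2014)]{plan2014}
Plan, Y. and Vershynin, R. (2014).
Dimension reduction by random hyperplane tessellations.
\textit{Discrete \& Computational Geometry}, \textbf{51} 438--461.

\bibitem[Plan et~al.(2017)]{plan2017}
Plan, Y., Vershynin, R. and Yudovina, E. (2017).
High-dimensional estimation with geometric constraints.
\textit{Information and Inference}, \textbf{6} 1--40.

\bibitem[Qiu et~al.(2020)]{qiu2020}
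Qiu, S., Wei, X. and Yang, Z. (2020).
Robust one-bit recovery via ReLU generative networks: Near-optimal statistical rate and global landscape analysis.
In \textit{International Conference on Machine Learning}. arXiv:1908.05368.

\bibitem[Thrampoulidis and Rawat(2020)]{thrampoulidis2020}
Thrampoulidis, C. and Rawat, A.~S. (2020).
The generalized Lasso for sub-Gaussian measurements with dithered quantization.
\textit{IEEE Transactions on Information Theory}, \textbf{66}. arXiv:1807.06976.

\bibitem[Xu and Jacques(2020)]{xu2020}
Xu, C. and Jacques, L. (2020).
Quantized compressive sensing with RIP matrices: The benefit of dithering.
\textit{Information and Inference}, \textbf{9}. arXiv:1801.05870.

\end{thebibliography}

\appendix

\section{Lemmas for Theorem \ref{thm:main}}\label{sec:supp}

\subsection{Two Moment Bounds}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Let $X$ be either $V$ or $Z$. Since $R\ge1$, we have $\|X\|_{\psi_1}\le C/6$. For every integer $q\ge1$, the inequality $q^q\le e^qq!$ gives $\E|X|^q\le(qC/6)^q\le q!\,(C/2)^q$. Summing the exponential series, we obtain $\E e^{|X|/C}\le2$.

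For all real $t$ we have $t_+^2\le e^t$. Taking $t=(|V|-\lambda)/C$ and using \eqref{eq:lambda},
\[
\E(|V|-\lambda)_+^2\le C^2e^{-\lambda/C}\,\E e^{|V|/C}\le2C^2\Big(\frac{\eps}{64C}\Big)^4\le\Big(\frac{\eps}{16}\Big)^2 .
\]
Taking $t=|Z|/(2C)$ instead gives $\E[Z^2e^{|Z|/(2C)}]\le4C^2\,\E e^{|Z|/C}\le8C^2$. Since $\E Z^2=1$, weighting by $Z^2$ defines a probability measure. As $2C/\lambda\le1$, Jensen's inequality for this measure yields
\[
\E\big[Z^2e^{|Z|/\lambda}\big]\le\Big(\E\big[Z^2e^{|Z|/(2C)}\big]\Big)^{2C/\lambda}\le(8C^2)^{2C/\lambda}\le e .
\]
The last step holds because $2C\log(8C^2)\le4C\log(64C)\le\lambda$.
\end{proof}

\subsection{Counting the Linear Pieces}

This is the classical count for hyperplane arrangements, applied layer by layer as in \citet{bora2017}. We count zero as a third sign, so that inputs on the boundary of a piece are included.

\begin{proof}[Proof of Lemma \ref{lem:pieces}]
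Let $F(q,j)$ be the largest number of sign vectors in $\{-,0,+\}^q$ that $q$ affine functions can take on a $j$-dimensional affine space. We claim that $F(q,j)\le(2q+1)^j$. This is clear if $q=0$ or $j=0$. Otherwise, the sign vectors of the first $q-1$ functions divide the space into at most $F(q-1,j)$ convex cells. If the last function is constant, it splits no cell. If not, it splits only cells that meet its zero hyperplane. There are at most $F(q-1,j-1)$ such cells, and each splits into at most three parts. By induction,
\[
F(q,j)\le F(q-1,j)+2F(q-1,j-1)\le(2q+1)(2q-1)^{j-1}\le(2q+1)^j .
\]

For an input $x$, let $D_i(x)$ be the diagonal $0$--$1$ matrix that marks the positive pre-activations of layer $i$. Then
\[
G(x)=H_xx,\qquad H_x:=D_n(x)W_n\cdots D_1(x)W_1\in\R^{d\times k}.
\]
On the inputs that share given values of $D_1,\dots,D_{i-1}$, the pre-activations of layer $i$ agree with $d_i\le d$ fixed linear functions of $x\in\R^k$. By the claim, $D_i$ takes at most $(2d+1)^k\le(3d)^k$ values on these inputs. Hence there are at most $(3d)^{kn}$ distinct matrices $H_x$, and we take $\mathcal E$ to be the family of their ranges.
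\end{proof}

\end{document}
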